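\documentclass[twocolumn,amsmath,amssymb,pre]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\begin{document}

\title{Exact pinning exponents for zero-temperature Glauber dynamics on small-world networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-temperature Glauber dynamics of the Ising ferromagnet is analyzed rigorously on networks obtained by rewiring a fraction $p$ of the bonds of a $d$-dimensional hypercubic lattice. For every $0<p<1$ and every initial magnetization short of saturation, the probability of ordering is exponentially small in the number of nodes $N$. The size above which a domain is pinned is proved to scale as $p^{-a_d}$, with $1/a_d=\sum_{r=0}^{d-1}1/(2^r r!)$. This gives $a_2=2/3$, $a_3=8/13$, and $a_d\to e^{-1/2}$ in high dimensions. For $d=2$ we obtain the full scaling function for the survival of a droplet, and we show that a strongly biased quench orders with limiting probability $\exp(-\kappa Np^4)$. The results are compared with earlier simulations and scaling arguments.
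\end{abstract}

\maketitle

\section{Introduction}

Many cooperative phenomena take place on graphs that are neither periodic nor completely random \cite{al02,do08}. The small-world networks of Watts and Strogatz \cite{wa98} are a standard model of this situation. They are made by redirecting a fraction $p$ of the bonds of a lattice to random nodes. In equilibrium these shortcuts favor ferromagnetic order, even in one dimension \cite{ba00}.

After a quench to zero temperature their effect is the opposite. A finite square lattice reaches its ground state in about two thirds of the runs \cite{sp01}, whereas sparse random graphs remain disordered \cite{ha02,ca05}. Boyer and Miramontes \cite{bo03} added shortcuts to a square lattice and found that coarsening stops at a length close to $p^{-2/3}$. They explained this exponent by an approximate count of pinning sites that share a row or a column.

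Rewired square lattices were simulated by Herrero \cite{he09}. He found that the ordering probability decays exponentially with $N$, and that the correlation length of the final state behaves as $\lambda\sim p^{-a}$ with $a=0.73\pm0.02$. He attributed the excess over $2/3$ to the removal of lattice bonds, and left the dependence on dimension as an open question. He also concluded that any initial bias restores order in large networks. Ba\v{c}i\'c, Franovi\'c and Perc \cite{ba17} later measured $a=0.77\pm0.01$, and observed small stable droplets bounded by nodes of degree three. Freezing has also been seen on related networks \cite{bi11}. These studies are numerical or heuristic. Rigorous results on fixation concern mainly perfect lattices \cite{fo02,mo11}.

Here we give proofs for the rewired model. Our main result is the exact exponent of the pinning length, the size that separates droplets which disappear from those which last forever. In every dimension $d\ge2$ this length is of order
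\begin{equation}
\ell_p=p^{-a_d},\qquad \frac1{a_d}=\sum_{r=0}^{d-1}\frac1{2^r\,r!}\,.
\label{main}
\end{equation}
Thus $a_2=2/3$, $a_3=8/13$ and $a_4=48/79$. In two dimensions the removal of bonds does not change the pinning exponent proposed in Ref.~\onlinecite{bo03}. To our knowledge, the values for $d\ge3$ have not been predicted before. We also prove the absence of ordering, and show that it persists for biased initial conditions, contrary to the conclusion of Ref.~\onlinecite{he09}.

Stable shapes with an obstacle at each convex corner are a known tool in polluted bootstrap percolation \cite{gr97,gr21,di24}, where the question is whether obstacles stop the growth from random seeds. The new ingredients here are a sharp inequality for the extreme points of a lattice set (Lemma~\ref{count}) and a construction that attains it.

Section~II defines the networks and the dynamics. Section~III treats the ordering probability, and Sec.~IV proves Eq.~(\ref{main}). In Sec.~V we derive consequences for the domain size and the scaling function in $d=2$. Section~VI is devoted to biased quenches, and Sec.~VII collects the results and their limitations.

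\section{Model}

We start from a periodic hypercubic lattice with $N=L^d$ sites. Three independent choices are made for every bond. It is \emph{selected} with probability $p$, a fair coin declares one of its ends \emph{loose}, and a \emph{target} is drawn uniformly among the $N$ sites.

The selected bonds are treated in a fixed order. Each one is detached from its loose end and attached to its target, becoming a shortcut. The move is omitted if it would create a loop, a double link, or a node with fewer than two links. The last restriction can act only at the loose end of at least $2d-1$ selected bonds. For $d=2$ this is the model of Ref.~\onlinecite{he09}, where we take the end that moves to be chosen at random. Our arguments use the fact that either end can move.

A site $x$ has a \emph{pin} in the lattice direction $e$ if the bond $\{x,x+e\}$ is selected and $x$ is its loose end. This has probability $p/2$. A \emph{defect} at $x$ is any selected bond that has $x$ as an end or as its target.

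Each node carries a spin $\pm1$. It is updated at rate one to the majority value of its neighbors, and a fair coin decides ties. The sequence of configurations is the same as for random sequential updating. In a \emph{quench} the initial spins are independent and equal to $+1$ with probability $f$. Probabilities refer to both the network and the dynamics.

The \emph{margin} of a site with respect to a set $R$ is its number of links to $R$ minus its number of other links. A nonempty set $R$ is \emph{rigid} if all its sites have positive margin. A rigid set whose spins are aligned stays aligned forever. Conversely, if the set of minus spins is nonempty and not rigid, one of them is allowed to flip. Hence minus spins that are confined to a region with no rigid subset disappear almost surely.

In Secs.~IV and V we fix $p$ and a cube $Q$ and let $N\to\infty$ first. With probability tending to one, no selected bond with an end in or next to $Q$ then has its target in or next to $Q$, and none is omitted as a loop or a double link. The shortcuts leaving $Q$ have distinct far ends. The numbers of selected bonds targeted at the sites of $Q$ become independent Poisson variables of mean $dp$, independent of the selections near $Q$. In particular, $m$ prescribed defects on distinct bonds occur with probability $O(p^m)$.

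We will use the following Poisson approximation \cite{ar89}. Suppose that each indicator $I_\alpha$ is independent of the family of those outside a neighborhood $B_\alpha$. Then the total variation distance between $(I_\alpha)$ and independent Poisson variables with the same means is at most a universal constant times
\begin{equation}
\sum_\alpha\sum_{\beta\in B_\alpha}\langle I_\alpha\rangle\langle I_\beta\rangle
+\sum_\alpha\sum_{\beta\in B_\alpha\setminus\{\alpha\}}\langle I_\alpha I_\beta\rangle .
\label{agg}
\end{equation}
The letters $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line.

\section{Ordering process}

We first show that the smallest rigid sets already prevent ordering.

\begin{theorem}\label{order}
Let $0<p<1$ and $0<f<1$, and put $\theta=[pf(1-f)]^{2^d}(1-p)^C$. With probability at least $1-Ce^{-c\theta N}$, at least $c\theta N$ spins of each sign never flip. In particular, a ground state is reached with probability at most $Ce^{-c\theta N}$.
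\end{theorem}

\begin{proof}
We may assume $L\ge12$. Take $\lfloor L/6\rfloor^d$ disjoint cubic cells of side 6. Call a cell \emph{quiet} if no bond, selected or not, has its target in it. This has probability $(1-6^d/N)^{dN}\ge c$. Changing one target changes the number of quiet cells by at most one. By the bounded differences inequality \cite{mc89}, there are at least $cN$ quiet cells except with probability $e^{-cN}$.

Let $B$ and $B'$ be the central cubes of sides 2 and 4 in a cell. For a given sign, require that:
\begin{enumerate}
\item[(i)] every site of $B$ has a pin pointing out of $B$ along the first axis;
\item[(ii)] no other bond touching $B'$ is selected;
\item[(iii)] all initial spins of $B$ have that sign.
\end{enumerate}
These events have probability at least $c\theta$. They are independent for different cells, and independent of the targets.

In a quiet cell that satisfies them, none of the $2^d$ moves is omitted. Indeed, all neighbors of the retained end lie in the cell, the target lies outside it, and the loose end keeps $2d-1$ links. Each site of $B$ then has $d$ links inside $B$ and $d-1$ outside, so $B$ is rigid. The Chernoff bound for the number of such cells of each sign completes the proof.
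\end{proof}

The blocks $B$ are the smallest droplets of the kind observed in Ref.~\onlinecite{ba17}. Theorem~\ref{order} establishes, as an upper bound, the exponential decay reported in Ref.~\onlinecite{he09} for $f=1/2$. It also shows that for $1/2<f<1$ the final magnetization per site stays away from 1 as $N\to\infty$. The guaranteed deficit is only of order $p^4$ in $d=2$, and is easily missed in a simulation. We return to this power in Sec.~VI.

\section{Pinning length}

We now turn to large rigid sets. Define
\begin{equation}
n_r=2^r r!,\qquad b_d=\sum_{r=0}^{d-1}\frac1{n_r},\qquad \nu_d=n_{d-1}b_d .
\end{equation}
Then $a_d=1/b_d=n_{d-1}/\nu_d$, with $\nu_1=1$ and $\nu_{r+1}=2r\nu_r+1$. Thus $\nu_2=3$ and $\nu_3=13$.

Let $Q$ be a cube of side $\ell=\lfloor s\ell_p\rfloor$, with $s>0$ fixed. Start with minus spins in $Q$ and plus spins elsewhere, and let $W$ be the probability that the minus spins never disappear. In this section and the next, upper and lower limits are taken first as $N\to\infty$ and then as $p\to0$. Note that $p\ell\to0$.

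\begin{theorem}\label{pin}
For every $d\ge2$ and $s>0$,
\begin{equation}
1-2d\,e^{-cs^{\nu_d}}\le\liminf W\le\limsup W\le Cs^{\nu_d}.
\end{equation}
Moreover, for $0<\delta<1$, with limiting probability at least $1-2d\exp[-c(\delta s)^{\nu_d}]$ the cube $Q$ contains a rigid set that covers the concentric cube of side $(1-\delta)\ell$.
\end{theorem}

A droplet much smaller than $\ell_p$ therefore vanishes, and one much larger is kept almost entirely.

The origin of the exponent is as follows. The top face of a rigid set has $2(d-1)$ extreme faces of its own, each of these has $2(d-2)$, and so on. This produces in general $n_{d-1}$ extreme points, each of which needs a defect. Their positions involve $\nu_d$ free coordinates, which suggests the condition $p^{n_{d-1}}\ell^{\nu_d}\sim1$. The difficulty is that extreme points may coincide, so that fewer defects are needed. We first show that this never helps.

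A \emph{word} is a sequence of signed axes $(i_1,\eta_1)\cdots(i_k,\eta_k)$, with $\eta_m=\pm1$ and no axis repeated. Its \emph{rank} is $d-k$, and it is \emph{complete} if $k=d$. A word of rank $r$ has $n_r$ completions.

Given a finite nonempty set $S\subset\mathbb Z^d$, a word selects a subset of $S$ by maximizing $\eta_1x_{i_1}$, then $\eta_2x_{i_2}$, and so on. The last step fixes a coordinate hyperplane, which we call the hyperplane of the word. A complete word selects a single point, its \emph{endpoint}.

Let $X$ be the set of endpoints of the complete words that begin with $(1,+)$, and let $D$ be the number of coordinate hyperplanes that meet $X$. A point $x\in X$ has at most one lattice neighbor in $S$ along each axis, because $x+\eta_me_{i_m}\notin S$ for all $m$. Let $j(x)$ be the number of axes along which it has none, and put $\mu=\sum_{x\in X}[1+j(x)]$.

\begin{lemma}\label{count}
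One has $D\le b_d\,\mu$. Equality implies $\mu=n_{d-1}$ and $D=\nu_d$.
\end{lemma}

\begin{proof}
We use only words beginning with $(1,+)$. For each of the $D$ hyperplanes, choose a word of maximal rank that has this hyperplane. Split a unit charge equally among the completions of that word, and pass each share to the endpoint. We show that each $x\in X$ receives at most $b_d[1+j(x)]$.

The point $x$ is charged only by the $d$ hyperplanes through it. Let $r_i$ be the rank of the word chosen for the one normal to axis $i$. In a complete word ending at $x$, the axis that closes the prefix of rank $m$ has $r_i\ge m$. Consequently
\begin{equation}
M_m\equiv\#\{i:r_i<m\}\le m,\qquad M_d=d .
\end{equation}
Along an axis where $x$ has a neighbor in $S$, all complete words ending at $x$ carry the same sign.

Suppose first that $j=j(x)\ge1$. At most $2^{\min(j,r)}r!$ completions of a word of rank $r$ end at $x$. Axis $i$ therefore contributes at most $\min(1,2^{j-r_i})$. Since $M_m\le m$, the total charge is at most
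\[
\sum_{m=0}^{d-1}\min(1,2^{j-m})<j+2\le\tfrac32(1+j)\le b_d(1+j).
\]

Now let $j(x)=0$, so that all signs are determined. Put
\[
u_m=m+1-M_m,\qquad P_r=\prod_{m<r}u_m .
\]
Then $1\le u_m\le m+1$ and $u_0=u_d=1$. Exactly $u_r+1-u_{r+1}$ axes have $r_i=r$.

At most $P_r$ completions of a word of rank $r$ end at $x$. To see this, fill the ranks $m=r-1,\dots,0$ in turn. At rank $m$ there remain $m+1$ axes. They include the $M_m$ axes with $r_i<m$, which cannot have been used earlier and cannot be used now. This leaves $u_m$ choices. The charge of $x$ is thus at most $\sum_{r=0}^{d-1}T_r$, where
\[
T_r=(u_r+1-u_{r+1})\,P_r/n_r .
\]

Let $B_r=\sum_{m=r}^{d-1}1/n_m$ and $Y_r=u_rP_rB_r$, so that $Y_0=b_d$ and $Y_d=0$. Direct substitution gives
\begin{equation}
Y_r-Y_{r+1}-T_r=(u_{r+1}-1)P_r\Big(\frac1{n_r}-u_rB_{r+1}\Big).
\label{tel}
\end{equation}
The last factor is positive, because $u_r\le r+1$ and
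\[
B_{r+1}<\frac2{n_{r+1}}=\frac1{(r+1)n_r}.
\]
Summing Eq.~(\ref{tel}) over $r$ shows that the charge is at most $b_d$, with equality only if all $u_m=1$.

Finally, if $D=b_d\mu$, every $x\in X$ has $j(x)=0$ and $P_{d-1}=1$. It is then the endpoint of exactly one completion of $(1,+)$. Hence $\mu=|X|=n_{d-1}$.
\end{proof}

Call a nonempty set \emph{supported} if all its sites have positive margin when every shortcut is counted in their favor. Rigid sets are supported.

\begin{lemma}\label{small}
The probability that $Q$ contains a supported set has upper limit at most $Cs^{\nu_d}$.
\end{lemma}

\begin{proof}
Let $S\subset Q$ be supported. Before rewiring, a point $x\in X$ has margin $-2j(x)$. Its margin can be raised only by a selected bond between $x$ and the complement of $S$, or by a bond targeted at $x$. Each of these raises it by at most 2. Thus $x$ has at least $1+j(x)$ such defects, and those of different points lie on different bonds.

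Since $|X|\le n_{d-1}$, there are $O(\ell^D)$ choices of $X$ with a given $D$, and a bounded number of choices for the types of the defects. The probability is therefore bounded by a finite sum of terms
\[
C\ell^Dp^\mu\le Cs^Dp^{\mu-a_dD}.
\]
By Lemma~\ref{count}, they all tend to zero except the one with $D=\nu_d$ and $\mu=n_{d-1}$.
\end{proof}

For the converse we need to know that stray defects do not spoil a shape whose corners are pinned. An axis is \emph{two-sided} at a site of a set if both lattice neighbors along it belong to the set.

Fix an integer $K$. A \emph{pinned shape} is a union of at most $K$ boxes in $Q$, each at least two sites wide along every axis, together with a list of at most $K$ pins. The pins sit at sites of the union and point out of it. Every site with no two-sided axis must carry a listed pin. The shape is \emph{present} if all its listed pins occur.

\begin{lemma}\label{shape}
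For any family of pinned shapes, the probability that some member is present but none is rigid is $O(p\ell)$.
\end{lemma}

\begin{proof}
Order the family, and condition on a given shape being the first one present. Deselecting bonds that are not in its list preserves this event. Any $m$ prescribed unlisted bonds are therefore all selected with conditional probability at most $[p/(1-p)]^m$. The bound $O(p^m)$ for $m$ unlisted defects thus remains valid.

A site with exactly $h$ two-sided axes has margin $2h$ before rewiring. There are $O(\ell^h)$ such sites, since their other $d-h$ coordinates are end values of the boxes. Listed pins lower no margin, and any other defect lowers a margin by at most 2. A site with $h\ge1$ can therefore fail only if it has at least $h$ unlisted defects. A site with $h=0$ gains a unit of margin from its pin, and can fail only if it has an unlisted defect. The total probability is $O\big(p+\sum_{h=1}^d(p\ell)^h\big)$.
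\end{proof}

\begin{proof}[Proof of Theorem~\ref{pin}]
\emph{Upper bound.} A site outside $Q$ has at most one neighbor in $Q$. While the exterior is plus, such a site can flip only if it has degree two, which requires $2d-2$ pins. The expected number of these sites among the network neighbors of $Q$ is
\[
O\big((\ell^{d-1}+p\ell^d)\,p^{2d-2}\big)\to0 .
\]
With probability tending to one the minus spins thus stay in $Q$, and
\begin{equation}
W=\mathrm{Prob}(Q\text{ contains a rigid set})+o(1).
\label{static}
\end{equation}
Lemma~\ref{small} gives the upper bound.

\emph{Lower bound.} Center $Q$ at the origin. Choose disjoint integer intervals $I_1>I_2>\dots>I_d$ between $(1-\delta)\ell/2$ and $\ell/2-1$, each with $w=\lfloor\delta\ell/4d\rfloor$ elements. We now allow any first letter, and assign a height in $I_k$ to each word of length $k$.

For a complete word $\pi$, let $x(\pi)$ be the point whose coordinate $i_k$ is $\eta_k$ times the height of the prefix of length $k$. Let $\Sigma$ be the union over $\pi$ of the boxes with opposite corners $0$ and $x(\pi)$. It covers the required inner cube. At $x(\pi)$ we list the pin in the direction $\eta_1e_{i_1}$. This pin points out of $\Sigma$, because no box extends farther in that direction.

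We check that $\Sigma$ is a pinned shape. A site $y$ of the box of $\pi$ with no two-sided axis must be a corner of that box. Suppose $y\ne x(\pi)$, and let $k$ be the last position with $y_{i_k}=0$. Form $\pi'$ by moving the $k$th letter of $\pi$ to the end and reversing its sign. The first $k-1$ heights are unchanged, and the axes $i_{k+1},\dots,i_d$ receive larger heights. Hence $y-\eta_ke_{i_k}$ is in the box of $\pi'$, while $y+\eta_ke_{i_k}$ is in the box of $\pi$. The axis $i_k$ is two-sided at $y$, a contradiction.

It remains to find heights for which all the pins occur. Fix the heights of a word of rank $r$ and of its prefixes. Let $q_r$ be the probability that heights for its extensions can be chosen so that all its completions have their pins. Different next letters, and different heights for them, involve disjoint sets of bonds. Therefore
\begin{equation}
q_0=p/2,\qquad q_r=\big[1-(1-q_{r-1})^w\big]^{2r}.
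\end{equation}
By induction, as $p\to0$,
\begin{equation}
wq_r\simeq(p/2)^{n_r}\,w^{\nu_{r+1}},\qquad 0\le r\le d-1 .
\end{equation}
The linearization used in each step is justified because the right side tends to zero for $r\le d-2$, where $a_{r+1}>a_d$. For $r=d-1$ it tends to $c(\delta s)^{\nu_d}$. Thus
\[
q_d\to\big\{1-\exp[-c(\delta s)^{\nu_d}]\big\}^{2d}.
\]
Lemma~\ref{shape} gives the last assertion of the theorem. Taking $\delta=1/2$ gives the lower bound on $W$.
\end{proof}

\section{Domain size and scaling function}

The lemmas above concern the network alone, so they constrain the evolution from any initial state, including a symmetric quench. A \emph{domain} is a maximal set of equal spins that is connected in the original lattice. A configuration is \emph{final} if it belongs to a closed communicating class of the dynamics. This definition allows for spins that blink forever.

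\begin{corollary}\label{dom}
Let $Q$ have side $\lfloor s\ell_p\rfloor$. The following bounds hold for the upper limits of the probabilities.

(a) Some final configuration has a domain contained in $Q$ with probability at most $Cs^{\nu_d}$.

(b) For any initial state, the central spin of $Q$ flips after $Q$ has once been aligned with probability at most $2d\exp(-cs^{\nu_d})$.
\end{corollary}

\begin{proof}
Part (b) follows from the last assertion of Theorem~\ref{pin}.

For (a), note that every allowed flip in a closed class conserves the energy. By Lemma~\ref{small} we may assume that $Q$ contains no supported set. We may also assume that no site of $Q$ has $d$ or more defects, since this fails with probability $O((p\ell)^d)$.

Let $A\subset Q$ be a domain. It is not supported, so one of its spins is allowed to flip. The same holds for what remains of $A$, whose lattice neighbors again have the opposite sign. We can thus reverse $A$ spin by spin. The last spin has margin at most $-2d+2(d-1)<0$, so its flip lowers the energy. The configuration was therefore not final.
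\end{proof}

Domains much smaller than $\ell_p$ are thus rare in the final state, while aligned regions much larger than $\ell_p$ are almost never reversed.

In two dimensions the crossover between these regimes can be described exactly. Consider a Poisson process of horizontal segments $[x_1,x_2]\times\{y\}$ in $[0,s]^2$, with intensity $\frac74\,dx_1dx_2dy$ on $x_1<x_2$. Label each segment ``top'', ``bottom'', or both, with probabilities $3/7$, $3/7$, and $1/7$. Add an independent process of vertical segments, labeled ``left'' and ``right'' in the same way. Let $\Phi(s)$ be the probability that there is a nondegenerate rectangle in which each side contains a segment with the label of that side.

\begin{theorem}\label{scal}
For $d=2$ and $\ell=\lfloor sp^{-2/3}\rfloor$, both limits of $W$ equal $\Phi(s)$. For small $s$,
\begin{equation}
\Phi(s)=\frac{s^{12}}{14400}+O(s^{15}),
\end{equation}
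and for all $s$ one has $e^{-s^3/2}\le1-\Phi(s)\le4e^{-cs^3}$.
\end{theorem}

\begin{proof}
Define a top segment as a pair of pins at two sites of one row of $Q$. The left pin points left or up, and the right pin points right or up. The other three kinds are defined by symmetry. For two given sites there are four top pairs and four bottom pairs, one of them common to both. Each has probability $p^2/4$.

Two pairs are dependent only if they share a bond, so the sum (\ref{agg}) is $O(p^3\ell^4)=O(p^{1/3})$. After division of lengths by $p^{-2/3}$, the segments therefore converge to the Poisson process above.

Suppose that $Q$ contains a rigid set. Since degrees are at least two, each of its sites has at least two neighbors in it. The leftmost site of its top row then has exactly two, to the right and below. It can have at most one other link, so it has a pin pointing left or up. The rightmost site of that row is a different site, with a pin pointing right or up. The same argument applies to the other sides. Hence the bounding rectangle has a segment of the right kind on each side, and Eq.~(\ref{static}) gives $\limsup W\le\Phi(s)$.

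Conversely, suppose that such a rectangle $R$ exists. Distinct coordinates of the segments differ by more than $4\delta\ell$, up to a limiting probability that vanishes with $\delta$. Since $p\ell^2\to\infty$, every square of side $\delta\ell$ in $Q$ contains pins of all four directions with probability tending to one. Take the union of the following nine boxes:
\begin{enumerate}
\item[(i)] the rectangle $R_0$, obtained by moving each side of $R$ inward by $3\delta\ell$;
\item[(ii)] for each of the four segments, the box swept out by moving it inward to the midline of $R$;
\item[(iii)] for each corner of $R$, a box with one corner at a site $z$ that has an outward pin and lies at distance between $\delta\ell$ and $2\delta\ell$ from both adjacent sides. This box extends, along each of those sides, up to the midpoint of the segment on it.
\end{enumerate}
The corners of $R_0$ are interior to the boxes (iii). The inner corners of the boxes (ii) are interior to $R_0$. The corners of a box (iii) other than $z$ are interior to $R_0$ or to a box (ii). The twelve remaining corners carry pins that point out of the union. This is a pinned shape, and Lemma~\ref{shape} gives $\liminf W\ge\Phi(s)$.

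The segments carrying any one label have unit intensity. The expected number of quadruples of segments that define a rectangle is therefore
\[
\bigg[\int_0^s(s-x)\Big(\frac{x^2}2\Big)^2dx\bigg]^2=\frac{s^{12}}{14400}.
\]
Four segments define at most one rectangle, and configurations with five or more contribute $O(s^{15})$. Finally, there is no top segment with probability $e^{-s^3/2}$, and the upper bound on $1-\Phi$ is Theorem~\ref{pin}.
\end{proof}

The role of aligned pairs of pinning sites, and the resulting variable $p^2\ell^3$, were recognized by Boyer and Miramontes \cite{bo03} for added shortcuts. Theorem~\ref{scal} shows that the same variable governs rewired networks, where the pins are missing bonds.

The exponents $0.73$ and $0.77$ fitted to the spin correlation \cite{he09,ba17} thus cannot be asymptotic exponents of the pinning length. The neglected events in our proof have probability of order $p^{1/3}$, which is about $0.2$ at $p=0.01$. This suggests that the fitted values are effective exponents. We have not proved this, since we do not show that $\lambda$ is proportional to $\ell_p$.

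\section{Biased initial conditions}

We finally determine, for $d=2$, the network size at which a biased quench ceases to order. Let $q(t)$ be the probability that a given spin of the perfect infinite square lattice is $-1$ at time $t$. Fontes, Schonmann and Sidoravicius \cite{fo02} proved that there is $f_0<1$ such that, for $f>f_0$ and any $\epsilon>0$,
\begin{equation}
q(t)\le\exp(-t^{1/2-\epsilon})\quad\text{for large }t .
\end{equation}

A \emph{trap} $\Gamma$ is a lattice rectangle, at least two sites wide in both directions, with one outward pin at each corner. Let $G_\Gamma$ be the infinite square lattice with these four bonds detached from the corners, each being attached instead to a separate copy of the lattice. Let $\pi_\Gamma$ be the probability that a quench on $G_\Gamma$ leaves the four corners equal to $-1$ from some time on. Define
\begin{equation}
\kappa(f)=\frac1{16}\sum_\Gamma\pi_\Gamma ,
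\end{equation}
where traps are counted up to translation.

\begin{theorem}\label{bias}
Let $d=2$ and $f_0<f<1$. Then $(1-f)^4\le\kappa(f)<\infty$. If $p\to0$ and $Np^4\to y\in(0,\infty)$, the probability of reaching a ground state tends to $e^{-\kappa(f)y}$. The same holds for any $f<1$ for which $q(t)$ decays faster than every power of $t$.
\end{theorem}

\begin{proof}
\emph{Geometry.} Let $T$ be a power of 2 of order $p^{-1/100}$, and put $\Delta=T^2$. Call a site \emph{special} if it has a defect. Join special sites at lattice distance at most $\Delta$, and call the resulting components \emph{places}. Each selected bond connects the place of its ends to the place of its target. We call the components of this graph of places \emph{groups}.

The expected number of connected sets of five selected bonds is $O(Np^5\Delta^8)\to0$. When there are none, a cycle of places has length $k\le4$, and the expected number of such cycles is $O((p\Delta^2)^k)\to0$. We may therefore assume that every group is a tree with at most four bonds.

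\emph{Confinement.} Degrees are now at most 8. Counting paths gives a constant $v$ with the following property: a chain of successive updates of length $vt$ reaches a given site within time $t$ with probability at most $e^{-t}$. A site at distance greater than $vt$ from all special sites is thus minus at time $t$ with probability at most $q(t)+2e^{-t}$.

Fix a group, and let $\rho(x)$ be the lattice distance from $x$ to its special sites. For a power of two $t\le T$, cover $\{\rho\le vt+1\}$ by at most twelve squares. As in bootstrap percolation \cite{ai88}, repeatedly replace two rectangles at distance less than three by their bounding rectangle. The result is a union $U_t$ of separated rectangles of diameter $O(t)$. Choose a constant $M\ge2v$ such that $\rho\le Mt$ on $U_t$ and on its neighbors.

A neighbor of $U_t$ has degree four and only one link to $U_t$. Minus spins in $U_t$ therefore cannot invade a plus exterior.

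For $\tau=t,2t,\dots,T$, let $A_\tau$ be the event that at time $\tau$ all minus spins with $\rho\le(M+v)\tau$ lie in $U_t$. The event $A_t$ fails with probability $O(t^2[q(t)+e^{-t}])$. Suppose that $A_\tau$ holds. Until time $2\tau$, the sites with $\rho\le M\tau$ evolve as if everything outside $U_t$ were plus, except with probability $O(\tau^2e^{-\tau})$. At time $2\tau$, the sites with $2v\tau<\rho\le2(M+v)\tau$ are all plus, except with probability $O(\tau^2[q(2\tau)+e^{-2\tau}])$. Together these facts give $A_{2\tau}$. The total failure probability is at most
\begin{equation}
\varepsilon(t)=C\sum_{k\ge0}(2^kt)^2\big[q(2^kt)+e^{-2^kt}\big],
\end{equation}
which decays faster than any power.

Also $N[q(T)+2e^{-T}]\to0$. With probability tending to one, all minus spins of the network thus lie in the sets $U_T$ at time $T$, and they stay there. On this event, except with probability $\varepsilon(t)$, the spins in $U_t$ evolve from time $t$ on as a closed finite chain with plus exterior, and they include all minus spins of the group after time $T$. On $G_\Gamma$ the same induction runs over all $\tau$ and gives the same closed chain.

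\emph{Rigid sets.} Let $S\subset U_T$ be rigid. Each of its sites has at least two neighbors in $S$. Call a site of $S$ a northeast corner if neither its right nor its upper lattice neighbor is in $S$, and similarly for the other three diagonal directions. Every lattice component of $S$ has corners of all four kinds. A corner with no shortcut to another site of $S$ is of only one kind, and has a pin pointing out of $S$.

Suppose that some shortcut joins two sites of $S$. Such shortcuts form a forest on the places, with at least two leaves. In a leaf, only one site $z$ is the end of such a shortcut. It has a lattice neighbor in $S$, so it is a corner of at most two kinds. Each leaf therefore needs two pins pointing out of $S$. Together with the shortcut this makes five selected bonds, which is impossible.

Hence $S$ is lattice-connected and has exactly one corner of each kind. These must be the corners of its bounding rectangle. The group is thus a trap, and $S$ contains its four corners.

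\emph{Counting.} Minus spins can consequently survive only at traps. Survival of the closed chain almost surely means that a rigid set turns minus, and then the four corners stay minus.

For a trap of diameter $k$, take $t$ to be the largest power of two below $\min(ck,T)$, with $c$ small. If $ck\le T$, no rectangle of $U_t$ contains the trap, so minus spins survive with probability at most $\varepsilon(t)$. If $ck>T$, no rectangle of $U_T$ contains it, and they do not survive. The first estimate also bounds $\pi_\Gamma$, for every $k$. There are $O(k)$ traps of diameter $k$. Thus $\kappa<\infty$, and the expected number of surviving traps of diameter larger than $K$ tends to zero as $K\to\infty$, uniformly for small $p$.

For fixed $K$, Eq.~(\ref{agg}) shows that the numbers of copies of the traps of diameter at most $K$ converge to independent Poisson variables. Their mean is $\lim N(p/2)^4=y/16$. Each copy is a whole group, and its surroundings are those of $G_\Gamma$.

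Up to a probability that vanishes as $t\to\infty$, survival at a copy is determined by the initial spins, clocks and coins within distance $O(t)$ of its special sites. The survival events are therefore asymptotically independent, with probabilities $\pi_\Gamma$. Letting $K\to\infty$, all minus spins disappear with limiting probability $e^{-\kappa y}$. The all-minus state is not reached, since the spins outside the sets $U_T$ stay plus.

Finally, each of the sixteen $2\times2$ traps has $\pi_\Gamma\ge(1-f)^4$.
\end{proof}

A strongly biased quench therefore orders on networks well below the size $1/(\kappa p^4)$, and fails to order above it. In particular, the power $p^4$ in Theorem~\ref{order} cannot be lowered in a bound that holds for all $f$.

\section{Summary}

We have proved that zero-temperature Glauber dynamics on rewired hypercubic lattices fails to order, up to an exponentially small probability, for all $0<p<1$ and $0<f<1$. An initial bias does not remove this obstruction. For a strong bias in $d=2$, the ordering probability has the limiting form $\exp(-\kappa Np^4)$.

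The length at which domains become pinned is $p^{-a_d}$, where $1/a_d$ is a partial sum of the series for $e^{1/2}$. The exponent is $2/3$ in two dimensions and $8/13$ in three, and it does not vanish as $d\to\infty$. In $d=2$ the survival probability of a droplet converges to a function of $\ell p^{2/3}$, defined by a Poisson process of segments.

Some questions remain open. Corollary~\ref{dom} applies to the symmetric quench, but it does not determine the two-point function of the final state, and the relation $\lambda\propto\ell_p$ remains a conjecture. The true dependence on $p$ of the decay rate in Theorem~\ref{order} is not known for $f=1/2$. Finally, our rigid sets are built from surviving lattice bonds, so the fully rewired case $p=1$ requires a different argument.

\end{document}
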